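\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,bm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title{\Large\bfseries A short proof of posterior contraction for\\ the intensity of an inhomogeneous Poisson process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the general theorem of Belitser, Serra and van Zanten on posterior contraction rates for Poisson intensities.
The posterior probability is written as a product of three likelihood ratios, H\"older's inequality separates them, and one explicit formula bounds all three.
No tests, martingale arguments or Kullback--Leibler estimates are needed.
The proof works under the original hypotheses, gives an exponential bound, and also covers aggregated counts.
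As an application we rederive the adaptive rates for a free-knot spline prior. We show that their original statement needs a correction when the intensity touches a bound of the prior and its smoothness exceeds $5$.
\end{abstract}

\section{Introduction}

The inhomogeneous Poisson process is a basic model for events that occur at a varying rate.
In a nonparametric Bayesian analysis the intensity function receives a prior, and one asks how fast the posterior concentrates around the intensity that generated the data.
The main theorem of \cite{BSZ}, their Theorem 1, answers this question for general priors.
It derives a rate from the prior mass near the truth, the prior mass outside a sieve, and the entropy of the sieve.
\cite{KZ} apply a multivariate version to Gaussian process priors, and \cite{GS} obtain related results independently.

The original proof is a reduction to density estimation.
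It compares the Hellinger distance, the Kullback--Leibler divergence and a variance measure with distances between intensities, and then invokes Theorem 2.1 of \cite{GV}, a variant of the theorem of \cite{GGV}.
Most of the work lies in that theorem, which needs tests against Hellinger balls and a lower bound in probability for the marginal likelihood.

Several other routes are available.
\cite{Birge07} constructs explicit tests for Poisson processes.
\cite{Jiang} obtains a compact nonasymptotic bound on the posterior, taking the existence of minimax tests for convex sets as an input.
The method of \cite{Walker} and \cite{WLP}, developed further by \cite{Xing} and \cite{MH}, avoids tests.
It treats each ball of a cover by a telescoping product of predictive densities, using convexity of the ball and successive conditioning.
The estimates for the balls, for the complement of the sieve and for the denominator are then combined.

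The purpose of this paper is to replace these steps by a single application of H\"older's inequality.
We insert an auxiliary likelihood, an explicit finite mixture, between the numerator and the denominator of Bayes' formula.
What remains is to compute the mean of a ratio of two Poisson likelihoods and to complete a square.
The whole complement of a ball around the truth is handled at once, and no exceptional event is removed.
The complete proof is Appendix \ref{sec:a1}. It takes about a page and quotes no result from Bayesian asymptotics or testing theory.

Some of the ingredients are borrowed.
Bounding a posterior probability by a fractional power of itself is part of Walker's method.
The use of Jensen's inequality for a negative moment of the denominator appears in \cite{Jiang}.
Uniform mixtures over a net serve as reference distributions in \cite{YB}.
Averaging square roots of intensities to gain robustness is the idea behind the tests in Section 6 of \cite{Birge07}.
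Our contribution is the factorization \eqref{eq:three}, with a mixture for which the identity \eqref{eq:square} finishes the proof.

Section \ref{sec:model} fixes the model and the spline prior.
Section \ref{sec:theory} states the general theorems and their application to that prior, and Section \ref{sec:con} contains some remarks.
The proofs are in the appendix. Its last two parts concern only the spline prior and play no role in the general theorems.

\section{Model and prior}
\label{sec:model}

\subsection{Data and statistical model}

We observe a Poisson process $N^n=(N_t:t\in[0,nT])$ with a $T$-periodic intensity $\la_0$, which is positive and integrable on $[0,T]$.
Expectation under $\la_0$ is denoted by $\EE$, and integrals with no indicated measure are Lebesgue integrals over $[0,T]$.

Let $X_1,\dots,X_Z$ be the event times modulo $T$, in random order.
Then $Z$ is Poisson with mean $n\int\la_0$, and given $Z$ the $X_i$ are independent with density $\la_0/\int\la_0$.
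Summing over the values of $Z$ gives, for measurable $\varphi\ge0$,
\begin{equation}\label{eq:prod}
\EE\prod_{i=1}^Z\varphi(X_i)=\exp\Big(n\int(\varphi-1)\la_0\Big).
\end{equation}
The likelihood of a positive, integrable intensity $\la$ is
\[
p_\la=e^{-n\int(\la-1)}\prod_{i=1}^Z\la(X_i).
\]
A prior $\Pi$ is a Borel probability measure on the set $\Lambda$ of strictly positive functions in $C[0,T]$.
Its posterior is $\Pi(B\mid N^n)=\int_Bp_\la\,d\Pi/\int p_\la\,d\Pi$.

For discrete observations, divide $[0,T]$ into $m$ bins $I_1,\dots,I_m$ of length $\Delta=T/m$.
The data $C^n=(C_{il})$ record the number of events in bin $l$ during period $i$.
With $\la_l=\int_{I_l}\la$, the posterior $\Pi(\cdot\mid C^n)$ is based on a likelihood proportional to $\prod_{i,l}\la_l^{C_{il}}e^{-\la_l}$.
The appropriate semi-metric is given by
\[
\rho^2(\la,\la')=\sum_{l=1}^m\Big(\sqrt{\la_l}-\sqrt{\la'_l}\Big)^2 .
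\]

\subsection{Prior on the intensity function}
\label{sec:prior}

The general theorems allow any prior. Our application concerns the following one, from \cite{BSZ}.
Fix an order $q\ge2$ and bounds $0\le M_1<M_2$.
\begin{enumerate}
\item The dimension $J$ is such that $J-q$ is Poisson with a fixed positive mean.
\item Given $J=j$, the inner knots form a uniformly chosen subset of size $j-q$ of the grid $j^{-2}\mathbb{Z}\cap(0,T)$.
\item Independently of the knots, $\theta_1,\dots,\theta_j$ are independent and uniform on $[M_1,M_2]$.
\item The intensity is $\sum_{i=1}^j\theta_iB_i$, where the $B_i$ are the B-splines of order $q$ for these inner knots and $q$-fold knots at $0$ and $T$.
\end{enumerate}
For small $T$ the grid may have too few points for finitely many $j$. Such values of $j$ are discarded.

\section{Theoretical results}
\label{sec:theory}

\subsection{Contraction rates for general priors}

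We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the $L^2$-norm and the uniform norm on $[0,T]$, and $N(\eps,\mathcal F,\|\cdot\|_2)$ for the $\eps$-covering number of $\mathcal F$.
We also put $\sqrt{\mathcal F}=\{\sqrt f:f\in\mathcal F\}$.
The following is Theorem 1 of \cite{BSZ}, with an explicit bound added to its conclusion.

\begin{theorem}[Full observations]\label{thm:full}
Let $\inf\la_0>0$, let $\Pi_n$ be priors, and let $\tilde\eps_n,\bar\eps_n$ be positive sequences tending to $0$ with $n(\tilde\eps_n\wedge\bar\eps_n)^2\to\infty$.
Let $c_1,c_2>0$. Suppose that for each $c_3>1$ one can find measurable sets $\Lambda_n\subset\Lambda$ and $c_4>0$ with
\begin{align}
\Pi_n(\la:\|\la-\la_0\|_\infty\le\tilde\eps_n)&\ge c_1e^{-c_2n\tilde\eps_n^2},\label{eq:pm}\\
\Pi_n(\Lambda_n^c)&\le e^{-c_3n\tilde\eps_n^2},\label{eq:rm}\\
\log N(\bar\eps_n,\sqrt{\Lambda_n},\|\cdot\|_2)&\le c_4n\bar\eps_n^2.\label{eq:en}
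\end{align}
Put $\eps_n=\tilde\eps_n\vee\bar\eps_n$. If $M$ is large enough, then for all large $n$
\[
\EE\,\Pi_n\big(\la:\|\sqrt\la-\sqrt{\la_0}\|_2\ge M\eps_n\mid N^n\big)\le(4/c_1)^{1/3}e^{-n\tilde\eps_n^2/3}.
\]
In particular, the left side tends to $0$.
\end{theorem}

Appendix \ref{sec:a1} contains the proof.
As in the original theorem, no common upper or lower bound is imposed on the intensities charged by the prior.
The same argument gives Theorem 2 of \cite{BSZ}; see Appendix \ref{sec:a2}.

\begin{theorem}[Discrete observations]\label{thm:dis}
Under the hypotheses of Theorem \ref{thm:full}, for $M$ large enough and all large $n$,
\[
\EE\,\Pi_n\big(\la:\rho(\la,\la_0)\ge M\eps_n\mid C^n\big)\le(4/c_1)^{1/3}e^{-n\tilde\eps_n^2/3}.
\]
\end{theorem}

\subsection{Contraction rates for the spline prior}

Now let $\Pi$ be the prior of Section \ref{sec:prior}.
A function belongs to $C^\alpha[0,T]$ if, for the largest integer $r<\alpha$, its $r$th derivative exists and is H\"older continuous of order $\alpha-r$.

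\begin{theorem}[Spline prior]\label{thm:spline}
Let $\la_0\in C^\alpha[0,T]$ be strictly positive, with $0<\alpha\le q$ and $M_1\le\la_0\le M_2$.
The following hold for $M$ large enough.
\begin{enumerate}
\item[(i)] If $\alpha\le5$, or if $M_1<\la_0<M_2$ on $[0,T]$, then
\[
\EE\,\Pi\big(\la:\|\la-\la_0\|_2\ge M(n/\log n)^{-\alpha/(1+2\alpha)}\mid N^n\big)\to0 .
\]
\item[(ii)] For a fixed number $m$ of bins,
\[
\EE\,\Pi\big(\la:\rho(\la,\la_0)\ge M(n/\log n)^{-1/2}\mid C^n\big)\to0 .
\]
\end{enumerate}
\end{theorem}

Theorem 3 of \cite{BSZ} states both conclusions with the slower rate $(n/\log^pn)^{-\alpha/(1+2\alpha)}$, $p>1$, but without the restriction in (i).
That restriction is void for $q\le5$, and so for cubic splines.
The next result shows that it cannot be dropped for any $\alpha>5$.

\begin{theorem}[Saturation at a bound]\label{thm:lower}
Let $T=1$, $q\ge6$, $M_1>0$ and $M_2\ge M_1+1/4$, and let $\la_0(t)=M_1+(t-1/2)^2$.
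Then for some $c>0$,
\[
\EE\,\Pi\big(\la:\|\la-\la_0\|_2\le c(n/\log n)^{-5/11}\mid N^n\big)\to0 .
\]
\end{theorem}

This $\la_0$ lies in every $C^\alpha[0,1]$, and $\alpha/(1+2\alpha)>5/11$ when $\alpha>5$.
The underlying phenomenon goes back to \cite{dBD}: a sign constraint on B-spline coefficients can lower the order of approximation.
\cite{SG} point out its relevance to spline priors.
Free knots reduce the loss, but the grid limits how closely they can cluster.

\section{Concluding remarks}
\label{sec:con}

The general theorems follow from one finite-sample inequality, Lemma \ref{lem:main} below.
Its proof uses no property of the interval $[0,T]$, so it applies equally to spatial Poisson processes.
The uniform norm in \eqref{eq:pm} and the lower bound on $\la_0$ serve only to control $\int(\la-\la_0)^2/\la$.
Conditions \eqref{eq:rm} and \eqref{eq:en} are needed for just one value of $c_3$.
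We have not tried to optimize the numerical constants.

\appendix

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:full}}
\label{sec:a1}

Write $p_0=p_{\la_0}$.
For positive, integrable $\la$ and $\mu$, formula \eqref{eq:prod} with $\varphi=\la/\mu$ gives
\begin{equation}\label{eq:ratio}
\EE\,\frac{p_\la}{p_\mu}=\exp\Big(n\int\frac{(\la-\mu)(\la_0-\mu)}{\mu}\Big).
\end{equation}
In particular, $\EE(p_\la/p_0)=1$.

\begin{lemma}\label{lem:main}
Let $\Pi$ give positive mass to $U=\{\la:\int(\la-\la_0)^2/\la\le\eta^2\}$.
Let $S\subset\Lambda$ be measurable, with $\sqrt S$ covered by $K\ge1$ balls of $L^2$-radius $\eps$.
Then for $r>0$ and $B=\{\la:\|\sqrt\la-\sqrt{\la_0}\|_2\ge r\}$,
\[
\big(\EE\,\Pi(B\mid N^n)\big)^3\le\frac{2e^{n\eta^2}}{\Pi(U)}\Big(\Pi(S^c)+Ke^{2n\eps^2-nr^2/3}\Big).
\]
\end{lemma}

\begin{proof}
For any finite convex combination $\bar p$ of likelihoods,
\begin{equation}\label{eq:three}
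\Pi(B\mid N^n)=\frac{\int_Bp_\la\,d\Pi}{\bar p}\cdot\frac{\bar p}{p_0}\cdot\frac{p_0}{\int p_\la\,d\Pi}.
\end{equation}
The second factor has mean $1$.
Restricting the integral to $U$ and using Jensen's inequality, we see that the third is at most $\Pi(U)^{-2}\int_U(p_0/p_\la)\,d\Pi$.
By \eqref{eq:ratio} its mean is therefore at most $e^{n\eta^2}/\Pi(U)$.
A probability is at most its cube root, so H\"older's inequality with exponents $(3,3,3)$ yields
\begin{equation}\label{eq:holder}
\big(\EE\,\Pi(B\mid N^n)\big)^3\le\frac{e^{n\eta^2}}{\Pi(U)}\int_B\EE\,\frac{p_\la}{\bar p}\;d\Pi(\la).
\end{equation}

Let $g_1,\dots,g_K$ be the centres of the balls. Passing to $|g_k|$, we may assume $g_k\ge0$. Put
\[
a=\sqrt{\la_0},\qquad h_k=\frac{a+g_k}2,\qquad \mu_k=ah_k,\qquad
\bar p=\frac12p_0+\frac1{2K}\sum_{k=1}^Kp_{\mu_k}.
\]
For $\la\notin S$ we use $\EE(p_\la/\bar p)\le2\,\EE(p_\la/p_0)=2$.
For $\la\in B\cap S$, write $f=\sqrt\la$ and choose $k$ with $\|f-g_k\|_2\le\eps$.
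Set $u=f-a$ and $v=f-g_k$.
Since $a/h_k\le2$ and $f-h_k=(u+v)/2$, we have pointwise
\begin{align}
\frac{(\la-\mu_k)(\la_0-\mu_k)}{\mu_k}&=\frac a{h_k}(f-h_k)^2-(f-a)^2\label{eq:square}\\
&\le\tfrac12(u+v)^2-u^2=2v^2-\tfrac13u^2-\tfrac16(u-3v)^2.\notag
\end{align}
Hence \eqref{eq:ratio} gives $\EE(p_\la/\bar p)\le2K\,\EE(p_\la/p_{\mu_k})\le2Ke^{2n\eps^2-nr^2/3}$.
Insert the two bounds in \eqref{eq:holder}.
\end{proof}

To prove the theorem, let $b=\inf\la_0$ and $\eta^2=2T\tilde\eps_n^2/b$.
Once $\tilde\eps_n\le b/2$, the ball in \eqref{eq:pm} lies in $U$.
Thus $e^{n\eta^2}/\Pi_n(U)\le c_1^{-1}e^{cn\tilde\eps_n^2}$, where $c=c_2+2T/b$.
Take the sets $\Lambda_n$ and the constant $c_4$ that belong to $c_3=c+1$, and apply the lemma with $S=\Lambda_n$, $\eps=\bar\eps_n$ and $r=M\eps_n$.
If $M^2\ge3(c+c_4+3)$, its right side is at most
\[
\frac2{c_1}\Big(e^{-n\tilde\eps_n^2}+e^{(c+c_4+2-M^2/3)n\eps_n^2}\Big)\le\frac4{c_1}e^{-n\tilde\eps_n^2}.
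\]
This proves Theorem \ref{thm:full}. \qed

\subsection{Proof of Theorem \ref{thm:dis}}
\label{sec:a2}

The totals $\sum_iC_{il}$ form a Poisson process on $\{1,\dots,m\}$ with intensity $(n\la_{0,l})_l$, and its likelihood is proportional to that of $C^n$.
So \eqref{eq:ratio} and Lemma \ref{lem:main} hold for $C^n$, with sums over bins in place of integrals over $[0,T]$. The distance in the lemma becomes $\rho$.

By the Cauchy--Schwarz inequality in each bin,
\[
\sum_l\frac{(\la_l-\la_{0,l})^2}{\la_l}\le\int\frac{(\la-\la_0)^2}{\la},
\]
so the set $U$ can only grow.
The map $g\mapsto(\|g\|_{L^2(I_l)})_l$ from $L^2[0,T]$ to $\RR^m$ is $1$-Lipschitz and sends $\sqrt\la$ to $(\sqrt{\la_l})_l$, so the covering number can only decrease.
The last paragraph of Appendix \ref{sec:a1} now applies unchanged. \qed

\subsection{Proof of Theorem \ref{thm:spline}}
\label{sec:a3}

From here on, implied constants do not depend on $n$, on the dimension $j$ or on the index $i$ of a B-spline.
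Number the knots as
\[
0=t_1=\dots=t_q<t_{q+1}<\dots<t_j<t_{j+1}=\dots=t_{j+q}=T.
\]
We use two standard facts \citep{deBoor,Ramshaw}.
First, the $B_i$ are nonnegative and sum to $1$, and $B_i$ is supported on $[t_i,t_{i+q}]$.
Second, by Marsden's identity, every polynomial $P$ of degree less than $q$ equals $\sum_i\beta_i(P)B_i$ on $[0,T]$.
Here $\beta_i$ is the linear functional that satisfies
\begin{equation}\label{eq:polar}
\beta_i(\ell_1\cdots\ell_{q-1})=\frac1{(q-1)!}\sum_\sigma\prod_{r=1}^{q-1}\ell_r(t_{i+\sigma(r)})
\end{equation}
for all affine functions $\ell_r$, constants included, where $\sigma$ runs over the permutations of $\{1,\dots,q-1\}$.

\begin{lemma}\label{lem:approx}
Assume the hypotheses of Theorem \ref{thm:spline}(i).
For all large $j$ there is a spline $s_j$, with $j-q$ inner knots on the $j^{-2}$-grid and coefficients in $[M_1,M_2]$, such that $\|s_j-\la_0\|_2\lesssim j^{-\alpha}$ and $\|s_j-\la_0\|_\infty\to0$.
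\end{lemma}

\begin{proof}
We use the quasi-interpolant of \cite{dBF}.
Take any $j-q$ grid points as inner knots, such that all knot gaps are $O(1/j)$.
Let $P_x$ be the Taylor polynomial of $\la_0$ at $x$, with the terms of degree less than $\alpha$. Put
\[
\xi_i=\frac{t_{i+1}+\dots+t_{i+q-1}}{q-1},\qquad\theta_i^*=\beta_i(P_{\xi_i}).
\]
By \eqref{eq:polar}, $\beta_i(t-\xi_i)=0$ and $|\beta_i((t-\xi_i)^r)|\le(t_{i+q}-t_i)^r$.
If $|x-\xi_i|\lesssim1/j$, Taylor's theorem shows that the coefficient of $(t-\xi_i)^r$ in $P_{\xi_i}-P_x$ is $O(j^{r-\alpha})$. For such $x$ we get
\begin{equation}\label{eq:local}
|\theta_i^*-\beta_i(P_x)|\lesssim j^{-\alpha}.
\end{equation}
Since $\la_0(x)=\sum_i\beta_i(P_x)B_i(x)$, it follows that $\|\sum_i\theta_i^*B_i-\la_0\|_\infty\lesssim j^{-\alpha}$. Moreover,
\begin{equation}\label{eq:coef}
|\theta_i^*-\la_0(\xi_i)|\le\sum_{2\le r<\alpha}|\la_0^{(r)}(\xi_i)|\,(t_{i+q}-t_i)^r .
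\end{equation}
If $\alpha\le2$ or $M_1<\la_0<M_2$, then all $\theta_i^*$ lie in $[M_1,M_2]$ for large $j$, and we are done.

In the remaining cases we replace $\theta_i^*$ by the nearest point of $[M_1,M_2]$. Let $e_i$ be the size of this change, and put $\delta=j^{-2}$.
We choose the knots so that $\sum_ie_iB_i$ is small.

\medskip\noindent\emph{Choice of knots for $2<\alpha\le5$.}
Divide $[0,T]$ into $\lfloor j/(8q^2)\rfloor$ equal cells.
For a large constant $C$, the polynomials
\[
Q_1=P_x-M_1+Cj^{-\alpha},\qquad Q_2=M_2-P_x+Cj^{-\alpha}
\]
are positive on the cell with left endpoint $x$.
Mark the endpoints of this cell, and those real parts of complex zeros of $Q_1Q_2$ that lie in it.
Take as knots all grid points within $q\delta$ of a mark.
There are at most $2q(2q+1)$ of them per cell, hence at most $j-q$ in all for large $j$.
Add arbitrary grid points to reach exactly $j-q$.

Suppose $(t_i,t_{i+q})$ contains no mark. Then it lies in one cell.
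On this interval each of $Q_1,Q_2$ is a positive multiple of a product of factors $|t-y|$ and $|t-y|^2+z^2$ with $y\notin(t_i,t_{i+q})$.
It is therefore a sum of products of affine functions that are nonnegative on $[t_i,t_{i+q}]$.
By \eqref{eq:polar}, $\beta_i(Q_1)$ and $\beta_i(Q_2)$ are nonnegative, and \eqref{eq:local} gives $e_i\lesssim j^{-\alpha}$.

If $(t_i,t_{i+q})$ contains a mark, call $i$ \emph{short}.
The interval contains at most $q-1$ knots, so it extends at most $q\delta$ to either side of the mark.
With $A=|\la_0''|+\delta$, inequality \eqref{eq:coef} gives
\begin{equation}\label{eq:short}
e_i\le|\theta_i^*-\la_0(\xi_i)|\lesssim\delta^2A(\xi_i).
\end{equation}
Thus $\|\sum_ie_iB_i\|_\infty\lesssim j^{-\alpha}+j^{-4}$.
This proves uniform convergence, and it proves the $L^2$-bound when $\alpha\le4$.

\medskip\noindent\emph{The $L^2$-bound for $4<\alpha\le5$.}
Let $x_1<x_2<\cdots$ be the points $\xi_i$ with $i$ short and $\theta_i^*<M_1$.
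The index $i=j$ does not occur, because $\theta_j^*=\la_0(T)$.
For $i\le j-2$ we have $\xi_{i+1}-\xi_i=(t_{i+q}-t_{i+1})/(q-1)\ge\delta/q$, so the $x_r$ are $\delta/q$-separated.
By \eqref{eq:short},
\[
0\le\la_0(x_r)-M_1\lesssim\delta^2A(x_r).
\]
For an integer $L\ge1$, let $A_r^*$ be the maximum of $A$ on $[x_r,x_{r+2L}]$.
The second divided difference of $\la_0-M_1$ at $x_r,x_{r+L},x_{r+2L}$ is $O(A_r^*/L^2)$, uniformly in $L$.
It equals $\la_0''(\zeta)/2$ for some $\zeta$ in that interval.
Fix $L$ so large that $|\la_0''(\zeta)|\le A_r^*/2$.
As $\la_0''$ is Lipschitz,
\[
A_r^*\le\tfrac12A_r^*+\delta+O(x_{r+2L}-x_r),
\]
and so $A(x_r)\lesssim x_{r+2L}-x_r$.
Summing over $r$, and bounding the last $2L$ terms by $\|A\|_\infty$, we obtain $\sum_rA(x_r)\lesssim1$. Hence also $\sum_rA(x_r)^2\lesssim1$.
The short indices with $\theta_i^*>M_2$ are treated in the same way.
Since $\int B_i\le2q\delta$ for short $i$, convexity and \eqref{eq:short} give
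\[
\Big\|\sum_ie_iB_i\Big\|_2^2\le\sum_ie_i^2\int B_i\lesssim j^{-2\alpha}+\delta^5\lesssim j^{-2\alpha}.\qedhere
\]
\end{proof}

\noindent\emph{Part (i).}
Let $j=\lceil(n/\log n)^{1/(1+2\alpha)}\rceil$ and $\gamma=j^{-\alpha}$, so that $n\gamma^2\asymp j\log n\asymp j\log j$.
With prior probability at least
\[
\PP(J=j)\,(1+Tj^2)^{-j}\Big(\frac{\gamma}{M_2-M_1}\Big)^j\ge e^{-O(j\log n)},
\]
the spline $\la$ has the knots of $s_j$ and coefficients within $\gamma$ of those of $s_j$.
In that case $\|\la-\la_0\|_2\lesssim\gamma$, and $\la\ge\frac12\inf\la_0$ for large $n$.
If $\eta$ is a suitable multiple of $\gamma$, we therefore have $e^{n\eta^2}/\Pi(U)\le e^{C_0j\log n}$ for some constant $C_0$.

Let $S_n$ consist of the elements of $\Lambda$ that the prior can produce with $J\le Dj$.
For a large fixed integer $D$ and all large $n$, the Poisson tail bound gives
\[
\Pi(S_n^c)\le\PP(J>Dj)\le e^{-\frac12Dj\log j}\le e^{-(C_0+1)j\log n}.
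\]
There are $e^{O(j\log n)}$ possible knot sets for $S_n$.
Rounding the coefficients to multiples of $\gamma^2$ changes $\sqrt\la$ by at most $\gamma$ uniformly.
So $\sqrt{S_n}$ is covered by $e^{O(j\log n)}$ balls of $L^2$-radius $\sqrt T\gamma$.
The bound in Lemma \ref{lem:main} thus tends to $0$ when $r$ is a large multiple of $\gamma$.
Part (i) follows because $\|\la-\la_0\|_2\le2\sqrt{M_2}\,\|\sqrt\la-\sqrt{\la_0}\|_2$.

Inequality \eqref{eq:holder} holds for any measurable $B$. With $B=S_n^c$ and $\bar p=p_0$ it also shows that
\begin{equation}\label{eq:dim}
\EE\,\Pi(S_n^c\mid N^n)\to0.
\end{equation}

\medskip\noindent\emph{Part (ii).}
We first find a spline with the same bin integrals as $\la_0$.
Call a bin \emph{extreme} if $\la_0\equiv M_1$ or $\la_0\equiv M_2$ on it.
By continuity, extreme bins with different values are not adjacent, and the average of $\la_0$ over any other bin lies in $(M_1,M_2)$.

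Choose $j$ and grid knots for which all B-spline supports have length at most $w<\Delta$.
If the support of $B_i$ meets an extreme bin, let $\theta_i$ be the value of $\la_0$ on that bin.
If the support lies in the interior of a non-extreme bin $I_l$, let $\theta_i=y_l$, a number to be chosen.
Otherwise let $\theta_i=M_1$.
This spline equals $\la_0$ on the extreme bins.
Its integral over any other bin $I_l$ is $y_l(\Delta-O(w))+O(w)$, where the $O$-terms do not involve the numbers $y_l$.
For small $w$ we can therefore match all bin integrals with $y_l\in[M_1,M_2]$.

Fix this spline and its dimension $j$.
With prior probability $\gtrsim n^{-j/2}$, the spline $\la$ has the same knots and coefficients within $n^{-1/2}$ of these. In that case $\sum_l(\la_l-\la_{0,l})^2/\la_l\lesssim1/n$.
The set $S=\{\la\in\Lambda:\la\le M_2\}$ has prior mass $1$, and the vectors $(\sqrt{\la_l})_l$ with $\la\in S$ are covered by $O(n^{m/2})$ balls of radius $n^{-1/2}$.
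For $r=M(\log n/n)^{1/2}$, the discrete version of Lemma \ref{lem:main} gives the bound $O(n^{(j+m)/2-M^2/3})$.
This tends to $0$ for large $M$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

By \eqref{eq:dim} with $\alpha=5$, the posterior concentrates on splines of dimension $O((n/\log n)^{1/11})$.
It therefore suffices to show that $\|s-\la_0\|_2\gtrsim j^{-5}$ for every spline $s$ that the prior can produce with $J=j$.
Distinct knots of $s$ are at least $\delta=j^{-2}$ apart.

Put $z_k=t_k-1/2$ and $\sigma_i=z_{i+1}+\dots+z_{i+q-2}$.
Since $\sigma_1<0<\sigma_j$, there is an $i$ with $\sigma_i\le0\le\sigma_{i+1}$.
The sum $\Sigma=z_{i+1}+\dots+z_{i+q-1}$ then lies between $z_{i+1}$ and $z_{i+q-1}$, so $\Sigma^2\le z_{i+1}^2+z_{i+q-1}^2$.
By \eqref{eq:polar},
\[
\beta_i(\la_0)-M_1=\frac{\Sigma^2-\sum_{k=i+1}^{i+q-1}z_k^2}{(q-1)(q-2)}
\le-\frac{z_{i+2}^2+z_{i+3}^2}{q^2}\le-\frac{\delta^2}{2q^2}.
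\]
The last step holds because $t_{i+2}$ and $t_{i+3}$ are either at least $\delta$ apart or equal to the same endpoint of $[0,1]$.
The coefficients of $s$ are at least $M_1$, so the $i$th B-spline coefficient of $s-\la_0$ is at least $\delta^2/(2q^2)$.

Let $I$ be a longest knot interval in $[t_i,t_{i+q}]$. Then $|I|\ge\delta$ and $t_{i+q}-t_i\le q|I|$.
On $I$ the function $s-\la_0$ is a polynomial $R$ of degree less than $q$.
The $q$ B-splines that do not vanish on $I$ span these polynomials, so they are linearly independent on $I$. The coefficient above therefore equals $\beta_i(R)$.
Write $R(t)=\sum_{r<q}d_r((t-x)/|I|)^r$, where $x$ is the left endpoint of $I$.
By \eqref{eq:polar} and the equivalence of norms in dimension $q$,
\[
\delta^2\lesssim\beta_i(R)\le\sum_{r<q}q^r|d_r|\lesssim|I|^{-1/2}\|R\|_{L^2(I)}\le\delta^{-1/2}\|s-\la_0\|_2 .
\]
Hence $\|s-\la_0\|_2\gtrsim\delta^{5/2}=j^{-5}$. \qed

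\end{document}
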